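\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vhi}{\varphi}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hdim}{dim_H}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Divergence in a product space: an elementary proof]
{An elementary computation of the Hausdorff dimension of the set of
 divergent trajectories on a product space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Cheung's theorem that, for $n\ge2$, the points of
  $(\SL(2,\R)/\SL(2,\Z))^n$ with divergent trajectory under the diagonal
  geodesic flow form a set of Hausdorff dimension $3n-\frac12$.
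The lower bound comes from a product of two Cantor sets of dimension at least
  $\frac34$, both given by one construction.
The upper bound is Markov's inequality applied to a product of partial
  quotients.
\end{abstract}
\maketitle

\section{Introduction}
Write $G=\SL(2,\R)$ and $\Gamma=\SL(2,\Z)$, and let $\vhi_n$ be the flow on
  $(G/\Gamma)^n$ that multiplies each coordinate on the left by
  $$g_t=\pmat{e^{t/2}&0\\0&e^{-t/2}}.$$
A point has a \emph{divergent} trajectory if, for every compact set, the times
  $t\ge0$ at which the trajectory lies in that set are bounded.
We denote the set of these points by $D(\vhi_n)$, and we measure Hausdorff
  dimension using a right invariant Riemannian metric on $G^n$.

Our purpose is to give a simple proof of the following result.
\begin{theorem}[Cheung \cite{Ch}]\label{thm:main}
If $n\ge2$, then $\Hdim D(\vhi_n)=3n-\frac12$.
\end{theorem}

In \cite{Ch} the lower bound combines a Jarn\'{\i}k--Besicovitch set of
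  dimension close to $\frac12$, a second Cantor set depending on the point
  chosen in the first, a counting theorem for rationals and a slicing theorem.
The upper bound uses self-similar coverings, which record how the coordinates
  relieve one another in the cusp; they are built separately for $n=2$ and
  $n>2$.
Yang \cite{Ya} extended this method to products of hyperbolic manifolds.
An, Guan, Marnat and Shi \cite{AGMS} found a different proof, valid for
  weighted flows on products of spaces of lattices of any dimension.
It rests on two substantial results: the covering theorem of Kadyrov,
  Kleinbock, Lindenstrauss and Margulis \cite{KKLM} and the variational
  principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}.
See \cite{GW} for a recent extension of that approach to cone actions.

The proof below is confined to Theorem~\ref{thm:main}.
It uses only Mahler's criterion, two textbook facts about continued fractions
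  and basic properties of Hausdorff dimension, and all of its estimates concern
  a single real variable.
For the lower bound, two coordinates take turns in the cusp on a schedule fixed
  in advance.
For the upper bound, we note that along a divergent trajectory the times spent
  in the cusp by the coordinates add up to almost the whole elapsed time, or
  more.
Each of these times is bounded by a sum of truncated logarithms of partial
  quotients, whose exponential moment is estimated in a few lines.

Several of the ideas are borrowed.
The reduction to $\R^n$ is Dani's correspondence \cite{Da}, in the form used in
  \cite{AGMS}.
Continued fractions, and Cantor sets built on rationals of prescribed size,
  appear in \cite{Ch}; the latter go back to Jarn\'{\i}k and Besicovitch.
Adding the cusp times of the factors, and seeking the lower bound in a product
  set, are both done in \cite{AGMS}.
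Covering estimates for trajectories that spend a long time in the cusp are
  found in \cite{ELMV}, and are derived from integral inequalities in
  \cite{KKLM}.
What is offered here is a pair of direct arguments,
  Lemmas~\ref{lem:count} and~\ref{lem:moment}, which take the place of the
  machinery in the earlier proofs.

\textit{Outline.}
In \S\ref{S:Endpt} we pass from $D(\vhi_n)$ to a set $E_n\subset\R^n$.
We bound $\Hdim E_n$ from below in \S\ref{S:Lower}.
The moment estimate is proved in \S\ref{S:Cusp} and is applied in
  \S\ref{S:Upper} to bound $\Hdim E_n$ from above.

\section{Endpoints of divergent trajectories}\label{S:Endpt}
This section restates the theorem as a problem in Diophantine approximation.

\textbf{Hausdorff dimension.}
We use the following standard facts \cite[Chapters 2, 4 and 7]{Fa}.
Hausdorff dimension is invariant under bi-Lipschitz maps, and the dimension of
  a countable union is the supremum of the dimensions.
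Borel sets $Y,Z$ in Euclidean spaces satisfy
  \begin{equation}\label{ieq:product}
    \Hdim(Y\times Z)\ge\Hdim Y+\Hdim Z,
  \end{equation}
  with equality if $Y$ is open and both sets are nonempty.
Finally, if $F\subset\R$ carries a probability measure $\mu$ with
  $\mu(U)\le(\diam U)^s$ for all sufficiently short intervals $U$, then
  $\Hdim F\ge s$ (the mass distribution principle).

\textbf{The set of endpoints.}
Let $\|\cdot\|$ denote the distance to the nearest integer.
For real $Q\ge1$, $x\in\R$ and $\bx=(x_1,\dots,x_n)\in\R^n$, put
  $$\psi_x(Q)=\min_{q\in\Z,\ 1\le q\le Q}\|qx\|,\qquad
    \Psi_\bx(Q)=Q\min_{1\le i\le n}\psi_{x_i}(Q),$$
  and define the Borel set
  $$E_n=\{\bx\in\R^n:\Psi_\bx(Q)\to0\text{ as }Q\to\infty\}.$$

\begin{lemma}\label{lem:reduce}
$\Hdim D(\vhi_n)=2n+\Hdim E_n$.
\end{lemma}
\begin{proof}
Let $h_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$.
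The lattice $g_th_x\Z^2$ consists of the vectors
  $$(e^{t/2}(qx-p),\,e^{-t/2}q),\qquad p,q\in\Z.$$
Let $0<\eps<1$ and suppose that $Q=\eps e^{t/2}\ge1$.
Nonzero vectors with $q=0$ have sup norm at least $1$.
Hence the lattice has a nonzero vector of sup norm at most $\eps$ exactly when
  $Q\psi_x(Q)\le\eps^2$.
By Mahler's criterion, a set of unimodular lattices is relatively compact if
  and only if their nonzero vectors are bounded away from $0$.
So $(h_{x_1}\Gamma,\dots,h_{x_n}\Gamma)$ lies in $D(\vhi_n)$ if and only if
  $\bx\in E_n$.

Let $P\subset G$ be the lower triangular subgroup, which is diffeomorphic to an
  open subset of $\R^2$.
The map $(v,x)\mapsto vh_x$ is a diffeomorphism from $P\times\R$ onto the open
  set of matrices in $G$ with nonzero upper left entry.
This set meets every coset $g\Gamma$, since it contains $g$ or
  $g\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
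Therefore
  $$\Phi:P^n\times\R^n\to(G/\Gamma)^n,\qquad
    \Phi(v_1,\dots,v_n,\bx)=(v_ih_{x_i}\Gamma)_{1\le i\le n}$$
  is a surjective local diffeomorphism, and every set has the same dimension as
  its preimage under $\Phi$.
For $v\in P$ the matrices $g_tvg_{-t}$, $t\ge0$, are bounded, so the $v_i$ have
  no effect on divergence.
Thus $\Phi^{-1}(D(\vhi_n))=P^n\times E_n$, which has dimension
  $2n+\Hdim E_n$.
\end{proof}

It remains to prove that $\Hdim E_n=n-\frac12$ for $n\ge2$.

\section{Lower bound calculation}\label{S:Lower}
Here we show that $\Hdim E_n\ge n-\frac12$ for $n\ge2$.

For integers $k\ge2$ set
  $$H_k=2^{k^2},\qquad d_k=\frac{1}{kH_kH_{k+1}}.$$
An \emph{interval of level $k$} is an interval $[p/q,\,p/q+d_k]$ in which
  $p/q$ is a reduced fraction with $H_k/3<q\le H_k$.
Two such fractions differ by at least $H_k^{-2}$, and $d_k<\frac12H_k^{-2}$.
So distinct intervals of level $k$ are more than $\frac12H_k^{-2}$ apart.

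\textbf{Counting rationals.}
The construction depends on one estimate.
\begin{lemma}\label{lem:count}
Every interval of level $k$ contains at least $m_k=64^k/(12k)$ intervals of
  level $k+2$.
\end{lemma}
\begin{proof}
Let $p/q$ be the left endpoint, and choose integers $p^*,q^*$ with
  $p^*q-pq^*=1$ and $0\le q^*<q$.
Put
  $$A=\left\lfloor\frac{H_{k+2}}{3q}\right\rfloor,\qquad
    B=\left\lfloor\frac{4^k}{2k}\right\rfloor.$$
Since $H_{k+2}=16^{k+1}H_k$, we have $A\ge16^k\ge B\ge4^k/(4k)$.
For coprime integers $a,b$ with $A<a\le2A$ and $1\le b\le B$, let
  $$(p',q')=a(p,q)+b(p^*,q^*).$$
As $(p,q)$ and $(p^*,q^*)$ form a basis of $\Z^2$, the fractions $p'/q'$ are
  reduced and distinct.
They satisfy
  $$H_{k+2}/3<(A+1)q\le q'\le3Aq\le H_{k+2}$$
  and, because $H_{k+2}=8\cdot4^kH_{k+1}$,
  $$0<\frac{p'}{q'}-\frac pq=\frac{b}{qq'}
     <\frac{9B}{H_kH_{k+2}}\le\frac{9}{16}\,d_k.$$
Since $d_{k+2}\le d_k/4$, each $p'/q'$ is the left endpoint of an interval of
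  level $k+2$ inside the given interval.

Among the $AB$ integer pairs with $A<a\le2A$ and $1\le b\le B$, the number
  that are not coprime is at most
  $$\sum_{l=2}^{B}\left(\frac Al+1\right)\frac Bl
    \le\left(\frac{\pi^2}{6}-1\right)AB+B\log B\le\frac23AB,$$
  as $\pi^2/6-1<0.645$ and $\log B\le k\log4\le A/50$.
This leaves at least $AB/3\ge m_k$ coprime pairs.
\end{proof}

\textbf{Two Cantor sets.}
Let $j\in\{2,3\}$.
Start from one interval of level $j$, retain all intervals of level $j+2$
  inside it, then all intervals of level $j+4$ inside those, and so on.
Let $F_j$ be the resulting compact set.
Each of its points lies in an interval of level $k$ for every $k\ge j$ of the
  same parity as $j$.

\begin{lemma}\label{lem:cantor}
$\Hdim F_j\ge\frac34$ for $j=2,3$.
\end{lemma}
\begin{proof}
Let $\mu$ be the probability measure on $F_j$ obtained by sharing the mass of
  each retained interval equally among the intervals of the next stage that it
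  contains.
By Lemma~\ref{lem:count} and $\log_2m_l=6l+O(\log l)$, a retained interval of
  level $k$ has mass at most
  $$(m_jm_{j+2}\cdots m_{k-2})^{-1}=2^{-\frac32k^2+O(k\log k)}.$$
Given an interval $U$ of small length $r>0$, choose $k\equiv j\pmod2$ with
  $\frac12H_{k+2}^{-2}<r\le\frac12H_k^{-2}$.
Then $U$ meets at most one interval of level $k$, and $r=2^{-2k^2+O(k)}$.
Hence $\mu(U)\le r^{3/4-o(1)}$ as $r\to0$, and the mass distribution principle
  applies with every $s<\frac34$.
\end{proof}

Now let $\bx\in F_2\times F_3\times\R^{n-2}$ and $H_k\le Q\le H_{k+1}$, where
  $k\ge2$.
For $i=1$ or $i=2$, according to the parity of $k$, the coordinate $x_i$ lies
  in an interval $[p/q,\,p/q+d_k]$ of level $k$.
Then $q\le H_k\le Q$ and
  $$|qx_i-p|\le H_kd_k=\frac{1}{kH_{k+1}}\le\frac{1}{kQ},$$
  so $\Psi_\bx(Q)\le1/k$.
Thus $F_2\times F_3\times\R^{n-2}\subset E_n$, and (\ref{ieq:product}) gives
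  $$\Hdim E_n\ge\frac34+\frac34+(n-2)=n-\frac12.$$

\section{Cusp time and partial quotients}\label{S:Cusp}
For $x\in\R$, $\delta>0$ and $N\in\N$, let
  $$T_{\delta,N}(x)=\int_{\{1\le Q\le2^N:\ Q\psi_x(Q)\le\delta\}}\frac{dQ}{Q}.$$
This measures the time that a single coordinate spends in the cusp.
The aim of this section is to bound its exponential moments.

\textbf{Continued fractions.}
Let $x\in(0,1)$ be irrational, with partial quotients $a_1,a_2,\dots$.
The denominators of its convergents are given by $q_{-1}=0$, $q_0=1$ and
  $q_{k+1}=a_{k+1}q_k+q_{k-1}$.
In particular $q_{k+2}\ge2q_k$, so that $q_{2N}\ge2^N$.
We need two classical facts, valid for all $k\ge0$.
\begin{enumerate}
  \item[(i)] If $1\le q<q_{k+1}$, then $\|qx\|>1/(q_k+q_{k+1})$
    \cite[Theorems 13 and 16]{Kh}.
  \item[(ii)] The irrationals with prescribed $a_1,\dots,a_k$ are those in an
    interval of length $1/(q_k(q_k+q_{k-1}))$, called a \emph{cylinder of
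    rank $k$} \cite[\S12]{Kh}.
\end{enumerate}
By (ii), the proportion of a cylinder of rank $k$ on which $a_{k+1}=a$ is
  \begin{equation}\label{ieq:digit}
    \frac{q_k(q_k+q_{k-1})}{q_{k+1}(q_{k+1}+q_k)}
      \le\frac{2q_k^2}{(aq_k)^2}=\frac{2}{a^2}.
  \end{equation}

\begin{lemma}\label{lem:moment}
Let $0<\theta<1$ and $c_\theta=6\sum_{a\ge1}a^{\theta-2}<\infty$.
For all $\delta>0$ and $N\in\N$,
  $$\int_0^1e^{\theta T_{\delta,N}(x)}\,dx\le(1+c_\theta\delta^\theta)^{2N}.$$
\end{lemma}
\begin{proof}
Let $x\in(0,1)$ be irrational.
If $q_k\le Q<q_{k+1}$ and $Q\psi_x(Q)\le\delta$, then (i) gives
  $$q_k\le Q<\delta(q_k+q_{k+1})\le3\delta a_{k+1}q_k.$$
So the interval $[q_k,q_{k+1})$ contributes at most
  $\log\max(1,3\delta a_{k+1})$ to $T_{\delta,N}(x)$.
These intervals, for $0\le k<2N$, cover $[1,2^N)$.
Hence
  $$e^{\theta T_{\delta,N}(x)}
    \le\prod_{k=1}^{2N}\max(1,3\delta a_k)^\theta
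    \le\prod_{k=1}^{2N}\bigl(1+3\delta^\theta a_k^\theta\bigr).$$
On a cylinder of rank $k-1$ the first $k-1$ factors of the last product are
  constant, and by (\ref{ieq:digit}) the $k$th has average at most
  $1+c_\theta\delta^\theta$.
Integrating out the factors one at a time, from the last to the first, proves
  the lemma.
\end{proof}

\section{Upper bound calculation}\label{S:Upper}
As in \cite{Ch}, we estimate the dimension of a larger set, which corresponds
  to trajectories that eventually avoid one fixed compact set.
\begin{theorem}\label{thm:upper}
For $\delta>0$, let $E_n(\delta)$ be the set of $\bx\in\R^n$ such that
  $\Psi_\bx(Q)\le\delta$ for all sufficiently large $Q$.
Then, for every $0<\theta<1$,
  $$\Hdim E_n(\delta)\le
    n-\frac\theta2+n\log_2\bigl(1+c_\theta(2\delta)^\theta\bigr).$$
\end{theorem}
\begin{proof}
Write $\eta=c_\theta(2\delta)^\theta$, and let $s$ be the right hand side.
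The set $E_n(\delta)$ is the union of the integer translates of the sets
  $$S_R=\{\bx\in[0,1)^n:\Psi_\bx(Q)\le\delta\text{ for all }Q\ge R\},
    \qquad R\in\N,$$
  so it suffices to show that $\Hdim S_R\le s$.

Take $N$ with $2^N>R$, put $M=\lceil4^N/\delta\rceil$, and divide $[0,1)^n$
  into $M^n$ cubes of side $1/M$.
Suppose that $\by$ lies in the same cube as some $\bx\in S_R$.
Since $\|qy_i\|\le\|qx_i\|+q/M$, we have
  $$\Psi_\by(Q)\le\Psi_\bx(Q)+Q^2/M\le2\delta
    \qquad\text{for }R\le Q\le2^N.$$
Each such $Q$ therefore satisfies $Q\psi_{y_i}(Q)\le2\delta$ for at least one
  $i$, and so
  $$\sum_{i=1}^nT_{2\delta,N}(y_i)\ge\log(2^N/R).$$
By Markov's inequality, Fubini's theorem and Lemma~\ref{lem:moment}, the cubes
  that meet $S_R$ have total volume at most
  $$\left(\frac{R}{2^N}\right)^{\theta}
    \left(\int_0^1e^{\theta T_{2\delta,N}(y)}\,dy\right)^{n}
    \le R\,2^{-\theta N}(1+\eta)^{2nN}.$$
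Their number is at most $M^n$ times this, which is $O(4^{sN})$, and their
  diameter is $O(4^{-N})$, with constants independent of $N$.
Letting $N\to\infty$ shows that $S_R$ has finite $s$-dimensional Hausdorff
  measure.
\end{proof}

We have $E_n\subset E_n(\delta)$ for every $\delta>0$.
Letting first $\delta\to0$ and then $\theta\to1$ in Theorem~\ref{thm:upper}
  gives $\Hdim E_n\le n-\frac12$.
Together with \S\ref{S:Lower} and Lemma~\ref{lem:reduce}, this proves
  Theorem~\ref{thm:main}.\qed

\textit{Remark.}
For small $\delta$, the choice $\theta=1-\sqrt\delta$ gives
  $c_\theta=O(\delta^{-1/2})$ and $(2\delta)^\theta=O(\delta)$.
Hence $\Hdim E_n(\delta)\le n-\frac12+O(n\sqrt\delta)$ with an absolute
  implied constant.
The error term has the same order in $\delta$ as the one obtained for $n>2$ in
  \cite[\S6]{Ch}.
For $n=2$ that paper has the finer error term $O(\delta)$, which is not needed
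  for Theorem~\ref{thm:main} and is not recovered here.

\end{document}
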